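\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\yyy}{\mathbf{y}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\large\bf CRITICAL EXPONENTS OF INDUCED DIRICHLET FORMS\\ FOR ALL RETURN RATIOS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong and Lau used effective resistances on the augmented tree of a self-similar set $K$ to study the critical exponents of the Besov spaces $\Lambda^{\alpha,\beta/2}_{2,2}$. Their criteria require $\beta>\alpha=\dim_HK$, and the one for density in $C(K)$ also requires a p.c.f.\ set, a separation condition and a loss in $\beta$. We remove these restrictions. For every self-similar set with the open set condition, we prove that the induced form is a regular Dirichlet form exactly when $\beta<\beta_1^*$, characterize this range by resistances, and express $\beta_1^*$ as a growth rate of conductances of finite graphs. For connected sets of finite type, we obtain the other two exponents $\beta_2^*,\beta_3^*$ from graph eigenvalues. Connected tiles in $\R^4$ show that the formula for $\beta_3^*$ fails in general, and that the Besov space can be non-trivial at $\beta_3^*$ itself.
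\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\R^d$ be the self-similar set of contractive similitudes $\{S_i\}_{i=1}^N$, $N\ge2$. We assume the open set condition (OSC) throughout. Let $r$ be the least contraction ratio, $\alpha$ the Hausdorff dimension of $K$, and $\nu$ the normalized $\alpha$-Hausdorff measure. For $\beta>0$, put
$$
\en^{(\beta)}[u]=\iint_{K\times K}\frac{|u(\xi)-u(\eta)|^2}{|\xi-\eta|^{\alpha+\beta}}\,d\nu(\xi)d\nu(\eta).
$$
The domain $\dom^{(\beta)}=\{u\in L^2(K,\nu):\en^{(\beta)}[u]<\infty\}$ is the Besov space $\Lambda^{\alpha,\beta/2}_{2,2}$. These spaces decrease in $\beta$, and there are three \emph{critical exponents}
\begin{align*}
\beta_1^*&=\sup\{\beta:\dom^{(\beta)}\cap C(K)\text{ is dense in }C(K)\},\\
\beta_2^*&=\sup\{\beta:\dim\dom^{(\beta)}=\infty\},\qquad
\beta_3^*=\sup\{\beta:\dim\dom^{(\beta)}>1\}.
\end{align*}
They satisfy $2\le\beta_1^*\le\beta_2^*\le\beta_3^*$. If $K$ carries a diffusion with sub-Gaussian heat kernel bounds, all three equal its walk dimension \cite{Jo,GHL}. The problem is to determine them without such a diffusion.

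Kong, Lau and Wong \cite{KLW} showed that a random walk with return ratio $\lambda\in(0,1)$ on the augmented tree $X$ of $K$ induces a form on $K$ with kernel comparable to that of $\en^{(\beta)}$, where $\beta=\log\lambda/\log r$. Kong and Lau \cite{KL} then gave two criteria in terms of a limiting resistance $R^{(\lambda)}$, both for $\lambda<r^\alpha$, that is, $\beta>\alpha$. First, $\dom^{(\beta)}$ is trivial if and only if $R^{(\lambda)}$ vanishes between the fixed points of the $S_i$. Second, if $K$ is post critically finite (p.c.f.) and satisfies one of two separation conditions, then $\dom^{(\beta)}$ is dense in $C(K)$ provided that, for some $\epsilon>0$, $R^{(\lambda-\epsilon)}$ is positive between distinct points of the boundary $V_0$. They conjectured that their approach can be adapted to $\beta\le\alpha$.

Later results keep a structural hypothesis. Gu and Lau \cite{GuL} expressed $\beta_1^*$ and $\beta_3^*$ by growth rates of resistances for p.c.f.\ sets generated by homotheties of equal ratio, again in the range $\beta>\alpha$. Grigor'yan and Yang \cite{GY} treated the Sierpi\'nski carpet, and Kigami's theory \cite{Ki2} rests on conductive homogeneity. Shimizu \cite{Sh} identified the critical exponent, and Yang \cite{Ya} proved regularity of non-local forms, under a Poincar\'e inequality with a matching capacity or cutoff estimate. The closest result without such a hypothesis is due to Bourdon and Kleiner \cite{BK}. It concerns the conformally invariant case $\beta=\alpha$, with $|u(\xi)-u(\eta)|^p$ in the integral: on connected, locally connected, approximately self-similar spaces, the continuous Besov functions separate points exactly when $p$ exceeds the Ahlfors regular conformal dimension.

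\medskip

Our main theorem needs only the OSC. For closed sets $\Phi,\Psi\subset K$, let $R_n^{(\lambda)}(\Phi,\Psi)$ be the level-$n$ resistance of \cite{KL}. Let $\con_n(\Phi,\Psi)$ be their effective conductance in the $n$-th level of $X$ alone, with unit resistors; it does not depend on $\lambda$ (see Section 2). A \emph{continuum} will mean a compact connected set with more than one point. A countable family $\mathcal T$ of pairs of disjoint nonempty closed subsets of $K$ is a \emph{test family} if every continuum in $K$ contains a set $S_\xxx(G)$, where $\xxx$ is a finite word and $G\subset K$ is a continuum meeting both sets of some pair in $\mathcal T$. For example, the pairs of disjoint cells always form a test family.

\begin{theorem}\label{A}
Let $\mathcal T$ be a test family, let $\lambda\in(0,1)$ and $\beta=\log\lambda/\log r$. The following are equivalent:
\begin{enumerate}
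\item[(i)] $\beta<\beta_1^*$;
\item[(ii)] $\dom^{(\beta)}\cap C(K)$ is dense in $C(K)$;
\item[(iii)] $(\en^{(\beta)},\dom^{(\beta)})$ is a regular Dirichlet form on $L^2(K,\nu)$;
\item[(iv)] $\limsup_nR_n^{(\lambda)}(\Phi,\Psi)>0$ for all disjoint nonempty closed $\Phi,\Psi\subset K$;
\item[(v)] $\liminf_nr^{n(\alpha-\beta)}\con_n(\Phi,\Psi)=0$ for all $(\Phi,\Psi)\in\mathcal T$.
\end{enumerate}
Consequently,
\begin{equation}\label{formula}
\beta_1^*=\alpha+\inf_{(\Phi,\Psi)\in\mathcal T}\ \liminf_{n\to\infty}\frac{\log\con_n(\Phi,\Psi)}{n\log r}.
\end{equation}
If $K$ is totally disconnected, then $\beta_1^*=\infty$. Otherwise $\beta_1^*\le2\alpha$, and the infimum is attained at a pair for which the lower limit is a limit.
\end{theorem}

In particular, density always fails at a finite $\beta_1^*$. For the spaces $\Lambda_{2,\infty}$, by contrast, it can hold or fail there \cite{GuL}. The main point of the proof is that the qualitative condition (v) improves itself to a power bound, uniform over all balls. Submultiplicative arguments of this kind are familiar from conformal dimension \cite{KeL,CP,BK}. The difficulty here is that a small ball need not resemble a subset of $K$: it is covered by several copies of $K$, in possibly infinitely many relative positions. We handle this with negligible families of continua, modelled on Fuglede's exceptional families \cite{Fu} and related to the multiscale modulus in \cite{EB}.

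For p.c.f.\ sets, the sufficient condition of \cite[Theorem 1.3]{KL} becomes an equivalence, with no $\epsilon$ and no separation condition.

\begin{theorem}\label{B}
If $K$ is p.c.f., then the pairs of distinct points of $V_0$ form a test family, and $\beta_1^*>\alpha$. For $\lambda<r^\alpha$, the conditions of Theorem \ref{A} hold if and only if $R^{(\lambda)}(\xi,\eta)>0$ for all distinct $\xi,\eta\in V_0$.
\end{theorem}

For the other two exponents, we replace the resistance between fixed points by an averaged resistance $\overline R^{(\lambda)}(i,j)$ between $S_i(K)$ and $S_j(K)$ (see Section 5). We also use the eigenvalues $0=\mu_{n,0}\le\mu_{n,1}\le\cdots$ of the graph Laplacian on the $n$-th level of $X$. We say that $K$ is of \emph{finite type} if all contraction ratios equal $r$ and only finitely many maps $S_\xxx^{-1}S_\yyy$ arise from horizontal edges $\{\xxx,\yyy\}$ of $X$. This includes all systems $S_i(\xi)=(\xi+e_i)/b$ with $b\in\mathbb N$ and $e_i\in\mathbb Z^d$, with no symmetry required.

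\begin{theorem}\label{C}
{\rm(i)} For every $\lambda\in(0,1)$, the space $\dom^{(\beta)}$ is trivial if and only if $\overline R^{(\lambda)}(i,j)=0$ for all $1\le i,j\le N$.

{\rm(ii)} If $K$ is connected and of finite type, then
$$
\beta_3^*=\lim_{n\to\infty}\frac{\log\mu_{n,1}}{n\log r},\qquad
\beta_2^*=\lim_{\ell\to\infty}\lim_{n\to\infty}\frac{\log\mu_{n,\ell}}{n\log r}.
$$
\end{theorem}

In view of Theorem \ref{A}, one would expect the formula for $\beta_3^*$ to hold without finite type, and $\dom^{(\beta_3^*)}$ to be trivial, as in the standard examples (cf.\ \cite{KLW2}). Both expectations are false.

\begin{theorem}\label{D}
Each of the following occurs for a connected self-similar set in $\R^4$ with the OSC, $\alpha=4$ and $\beta_1^*=\beta_2^*=2$:
\begin{enumerate}
\item[(i)] $\beta_3^*=7/2$, and $\dom^{(7/2)}$ contains a nonconstant function;
\item[(ii)] $\beta_3^*=7/2$, and $\limsup_n\log\mu_{n,1}/(n\log r)\ge4$;
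\item[(iii)] $\beta_3^*=4$.
\end{enumerate}
\end{theorem}

Kong and Lau proved that $\beta_2^*=\beta_3^*$ for connected $K$ with $\beta_3^*>\alpha$. By (iii), the strict inequality is needed. A gap of this kind was found in \cite{KSS} for two cubes joined at a vertex.

Section 2 fixes notation and compares the energies on $X$ and $K$. Section 3 constructs cutoff functions, and Section 4 uses them to prove Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section 5. Section 6 contains the examples and a proof of the conjecture on products in \cite{KL}. Section 7 lists what remains open.

\section{Preliminaries}

We normalize $\diam K=1$. Balls $B(\xi,t)$ are open, and $\|\cdot\|$ is the norm of $L^2(K,\nu)$. Constants $C,c>0$ may depend on $K$, $\gamma$ and the exponents, but not on scales, points or functions. For a finite word $\xxx$, let $r_\xxx$ be the ratio of $S_\xxx$, and call $K_\xxx=S_\xxx(K)$ a \emph{cell}. Let $\J_n$ be the set of shortest words with $r_\xxx\le r^n$, so that $r^{n+1}<r_\xxx\le r^n$ on $\J_n$. We use these standard consequences of the OSC \cite{Hu}:
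\begin{itemize}
\item $\nu(B(\xi,t))\asymp t^\alpha$ for $\xi\in K$ and $t\le1$, and $\nu(S_\xxx(A))=r_\xxx^\alpha\nu(A)$ for Borel $A\subset K$;
\item distinct cells of level $n$ meet in null sets;
\item a ball of radius $Ar^n$ meets a number of cells of level $n$ bounded in terms of $A$.
\end{itemize}

Fix $\gamma>0$. The \emph{augmented tree} has vertex set $X=\bigcup_n\J_n$. A vertical edge joins $\xxx\in\J_n$ to its prefix in $\J_{n-1}$. A horizontal edge joins distinct $\xxx,\yyy\in\J_n$ if $\dist(K_\xxx,K_\yyy)\le\gamma r^n$; we then write $\xxx\sim\yyy$. The degrees are bounded. With $\lambda=r^\beta$ and $\tau=r^{\alpha-\beta}$, these edges have conductances $r_\xxx^\alpha\lambda^{-n}$ and $\tau^n$ respectively. Let $\en_X$ and $\en_{X_n}$ be the energies on $X$ and on $X_n=\bigcup_{k\le n}\J_k$.

Choose $\kappa_n(\xi)\in\J_n$ whose cell contains $\xi$, along a ray for each $\xi\in K$. As in \cite{KL}, $R_n^{(\lambda)}(\Phi,\Psi)$ is the effective resistance in $X_n$ between $\kappa_n(\Phi)$ and $\kappa_n(\Psi)$, and for $\lambda<r^\alpha$ it has a limit $R^{(\lambda)}(\Phi,\Psi)$. Let $\J_n(\Phi)=\{\xxx\in\J_n:K_\xxx\cap\Phi\ne\emptyset\}$ and
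\begin{gather*}
E_n[g]=\frac12\sum_{\xxx,\yyy\in\J_n,\ \xxx\sim\yyy}(g(\xxx)-g(\yyy))^2,\\
\con_n(\Phi,\Psi)=\inf\{E_n[g]:g=1\text{ on }\J_n(\Phi),\ g=0\text{ on }\J_n(\Psi)\}.
\end{gather*}
The $\mu_{n,\ell}$ are the eigenvalues of $E_n$ with respect to the counting measure.

For a function $f$ on $X$ or $X_n$, let $F_k$ be the step function equal to $f(\xxx)$ on $K_\xxx$, $\xxx\in\J_k$. For $u\in L^2(K,\nu)$, let $\hat u(\xxx)$ be the mean of $u$ on $K_\xxx$. The next lemma is a trace theorem of a standard kind (cf.\ \cite{BP,BBS}); we include the proof.

\begin{lemma}\label{trace}
Let $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] $\sum_{k\le n}\big(\lambda^{-k}\|F_n-F_k\|^2+\tau^kE_k[\widehat{F_n}]\big)\le C\en_{X_n}[f]$.
\item[(ii)] $\en_X[\hat u]\le C\en^{(\beta)}[u]$.
\item[(iii)] If $\en_X[f]<\infty$, then $F_n$ converges in $L^2$ to some $u$, and $\en^{(\beta)}[u]\le C\en_X[f]$.
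\end{enumerate}
\end{lemma}

\begin{proof}
(i) The energy between levels $j-1$ and $j$ is $v_j=\lambda^{-j}\|F_j-F_{j-1}\|^2$. Thus $\lambda^{-k/2}\|F_n-F_k\|\le\sum_{k<j\le n}\lambda^{(j-k)/2}v_j^{1/2}$, and Young's inequality bounds the first sum. The second follows from
$$
E_k[\widehat{F_n}]\le2E_k[f]+C\sum_{\xxx\in\J_k}(\widehat{F_n}(\xxx)-f(\xxx))^2\le2E_k[f]+Cr^{-k\alpha}\|F_n-F_k\|^2.
$$

(ii) Let $I(s)=\iint_{|\xi-\eta|\le s}|u(\xi)-u(\eta)|^2d\nu d\nu$. For each fixed $A>0$,
\begin{equation}\label{scales}
\en^{(\beta)}[u]\asymp\sum_{k\in\mathbb Z}r^{-k(\alpha+\beta)}I(Ar^k).
\end{equation}
Jensen's inequality gives
\begin{equation}\label{jensen}
E_k[\hat u]\le Cr^{-2k\alpha}I((2+\gamma)r^k),
\end{equation}
and the same bound for the vertical edges between levels $k$ and $k+1$. Multiply by $\tau^k$ and sum.

(iii) Convergence follows from (i). Points at distance at most $\gamma r^k$ lie in equal or adjacent cells of level $k$. Hence $I(\gamma r^k)\le Cr^{k\alpha}\|u-F_k\|^2+Cr^{2k\alpha}E_k[f]$ for $k\ge0$. Also $I(s)\le4\|u-F_0\|^2$ for all $s$. Now use \eqref{scales} and let $n\to\infty$ in (i).
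\end{proof}

\section{Negligible continua and cutoff functions}

A set is \emph{$t$-separated} if its points are at mutual distance at least $t$. A \emph{$t$-net} is a maximal $t$-separated subset of $K$. A \emph{$t$-chain} is a finite sequence with steps of length at most $t$.

\begin{definition}
A \emph{weight} $w=(t,Z,a)$ consists of a scale $t>0$, a finite $t$-separated set $Z\subset\R^d$, and a function $a:Z\to[0,\infty)$. Its \emph{mass} is $m(w)=t^{\alpha-\beta}\sum_za(z)^2$. It \emph{catches} a set $G$ if
$$
\sum_{z\in Z:\ \dist(z,G)<t}a(z)\ge1.
$$
A family of continua is \emph{$\beta$-negligible} if, for every $\epsilon>0$, there are countably many weights, of scales at most $\epsilon$ and total mass at most $\epsilon$, such that every member is caught by one of them.
\end{definition}

A similitude of ratio $c$ multiplies scales by $c$ and masses by $c^{\alpha-\beta}$. Hence negligibility is preserved by similitudes. It is also preserved by countable unions, and by passing to continua that contain a member of the family. The condition that drives the proof is
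$$
\text{the family of all continua in $K$ is $\beta$-negligible.}\eqno{(N_\beta)}
$$

\begin{lemma}\label{neg}
Condition {\rm(v)} of Theorem \ref{A} implies $(N_\beta)$.
\end{lemma}

\begin{proof}
By the preceding remarks, it suffices to treat the continua $G\subset K$ that meet both sets of a fixed pair $(\Phi,\Psi)\in\mathcal T$. Let $g$ attain $\con_n(\Phi,\Psi)$, and put $b(\xxx)=\sum_{\yyy\sim\xxx}|g(\xxx)-g(\yyy)|$. The subgraph $\J_n(G)$ is connected and $g$ takes the values $0$ and $1$ on it. So $\sum_{\xxx\in\J_n(G)}b(\xxx)\ge1$. Let $Z$ be an $r^n$-net, and let $a(z)$ be the sum of $b$ over $\J_n(B(z,r^n))$. Every point of $G$ lies in one of these balls, so $(r^n,Z,a)$ catches $G$. By bounded overlap, its mass is at most $C\tau^n\con_n(\Phi,\Psi)$, which tends to $0$ along a subsequence.
\end{proof}

The next lemma makes $(N_\beta)$ uniform in scale and location.

\begin{lemma}\label{uniform}
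Assume $(N_\beta)$ and let $\epsilon\in(0,1)$. There is $\delta\in(0,\epsilon)$ with the following property. For all $\xi\in\R^d$ and $0<t\le1$, there are finitely many weights, of scales in $[\delta t,\epsilon t]$ and total mass at most $\epsilon t^{\alpha-\beta}$, such that every $\delta t$-chain in $K\cap B(\xi,3t)$ of diameter at least $t$ is caught by one of them.
\end{lemma}

\begin{proof}
Suppose that, for all large $i$, the statement fails for $\delta=1/i$ at some $(\xi_i,t_i)$. Put $T_i(\eta)=(\eta-\xi_i)/t_i$, and choose $k_i$ with $r^{k_i+1}<t_i\le r^{k_i}$. The ball $B(\xi_i,3t_i)$ meets at least one and at most $M$ cells of level $k_i$, with $M$ independent of $i$. List their words, with repetitions, as $\xxx_{i,1},\dots,\xxx_{i,M}$. Each $T_iS_{\xxx_{i,j}}$ has ratio in $[r,1/r]$ and maps a point of $K$ into $B(0,3)$. Along a subsequence, these maps therefore converge to similitudes $g_1,\dots,g_M$. Let $Y=\bigcup_jg_j(K)$.

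Every continuum $G\subset Y$ contains a continuum lying in a single $g_j(K)$. Indeed, a nonempty relatively open subset of a continuum contains a continuum, by the boundary bumping theorem. So either $G\subset g_1(K)$, or $G\setminus g_1(K)$ contains a continuum, which is covered by the other $M-1$ sets; now repeat. Hence the family of all continua in $Y$ is negligible. Choose weights $w_1,w_2,\dots$ for this family and the given $\epsilon$.

Choose $q_i\to\infty$ such that $w_1,\dots,w_{q_i}$ have scales at least $1/i$. Their images under $T_i^{-1}$ have the required scales and total mass, so they miss some chain. Thus there is a $(1/i)$-chain $P_i\subset T_i(K)\cap B(0,3)$, of diameter at least $1$, caught by none of $w_1,\dots,w_{q_i}$. A subsequence of $(P_i)$ converges in the Hausdorff metric to a continuum $G\subset Y$. Some $w_q$ catches $G$. Since the finitely many conditions $\dist(z,G)<t$ are open, $w_q$ catches $P_i$ for large $i$ in the subsequence. This is a contradiction.
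\end{proof}

For a bounded Borel function $u$ on $K$, let
$$
\omega_su(\xi)=\sup\{|u(\xi)-u(\eta)|:\eta\in K,\ |\xi-\eta|<s\}.
$$
We first construct cutoff functions that are good at one prescribed scale.

\begin{lemma}\label{onescale}
Assume $(N_\beta)$. There is $\beta_0>\beta$ such that, for $\xi\in K$ and $0<3s\le t\le1$, some Borel function $\phi:K\to[0,1]$ equals $1$ on $B(\xi,t/2)$, vanishes off $B(\xi,4t)$, and satisfies $\|\omega_s\phi\|^2\le Ct^\alpha(s/t)^{\beta_0}$.
\end{lemma}

\begin{proof}
Take $\epsilon=1/(2\cdot7^d)$ in Lemma \ref{uniform}, and define $\beta_0$ by $\delta^{\beta-\beta_0}=2$. Fix $s$ and an $s$-net $Z$. A \emph{path} is a $3s$-chain in $Z$, and sums over a path count each point once. We claim that there is $C_0$, independent of $s$, with the following property. For $\xi\in\R^d$ and $3s\le t\le1$, there is $\rho_{\xi,t}:Z\to[0,\infty)$, vanishing off $B(\xi,3t)$, such that
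\begin{enumerate}
\item[(a)] $\sum_P\rho_{\xi,t}\ge1$ for every path $P$ that meets $B(\xi,t)$ and is not contained in $B(\xi,2t)$;
\item[(b)] $\sum_Z\rho_{\xi,t}^2\le C_0(s/t)^{\beta_0-\alpha}$.
\end{enumerate}
For $t\le3s/\delta$, the indicator of $B(\xi,t)$ works if $C_0$ is large. Let $t>3s/\delta$, and assume inductively that the claim holds for radii in $[3s,\epsilon t]$. Let $w_j=(t_j,Z_j,a_j)$ be the weights of Lemma \ref{uniform}; their scales lie in this interval. On $Z\cap B(\xi,3t)$, define
$$
\rho_{\xi,t}=\max_j\sum_{z\in Z_j}a_j(z)\rho_{z,t_j}.
$$
A path as in (a) contains a subpath $P\subset B(\xi,3t)$ of diameter at least $t$. This is a $\delta t$-chain, so some $w_j$ catches it. As $4t_j<t$, it is contained in no ball $B(z,2t_j)$. Hence $\sum_P\rho_{z,t_j}\ge1$ whenever $\dist(z,P)<t_j$, and (a) follows. For each $j$, a point lies in at most $7^d$ of the balls $B(z,3t_j)$, $z\in Z_j$. Therefore
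\begin{align*}
\sum_Z\rho_{\xi,t}^2&\le7^dC_0\,s^{\beta_0-\alpha}\sum_jm(w_j)\,t_j^{\beta-\beta_0}\\
&\le7^d\epsilon\,\delta^{\beta-\beta_0}C_0(s/t)^{\beta_0-\alpha}=C_0(s/t)^{\beta_0-\alpha}.
\end{align*}
This proves the claim.

Write $\rho=\rho_{\xi,t}$. For $z\in Z$, let $g(z)=\min\{1,\inf_P\sum_P\rho\}$, where $P$ runs over paths from $z$ to $Z\setminus B(\xi,3t)$. Then $g=1$ on $B(\xi,t)$ and $g=0$ off $B(\xi,3t)$. Moreover $|g(z)-g(z')|\le\max\{\rho(z),\rho(z')\}$ if $|z-z'|\le3s$. Let $\phi(\eta)$ be the value of $g$ at the point of $Z$ nearest to $\eta$, with ties broken by a fixed ordering. Then $\phi$ has the stated values, and $\omega_s\phi(\eta)\le\max_{Z\cap B(\eta,2s)}\rho$. Thus $\|\omega_s\phi\|^2\le Cs^\alpha\sum_Z\rho^2$, and (b) completes the proof.
\end{proof}

\begin{proposition}\label{cutoff}
Assume $(N_\beta)$. There is $\beta'>\beta$ such that, for $\xi\in K$ and $0<t\le1$, some continuous $\psi:K\to[0,1]$ equals $1$ on $B(\xi,t)$, vanishes off $B(\xi,2t)$, and satisfies
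$$
\en^{(\sigma)}[\psi]\le C_\sigma t^{\alpha-\sigma}\qquad\text{for all }0<\sigma<\beta'.
$$
\end{proposition}

\begin{proof}
For $s\le1$, take an $(s/32)$-net $Z$ and functions $\phi_z:K\to[0,1]$, $z\in Z$, equal to $1$ on $B(z,s/32)$ and to $0$ off $B(z,s/4)$. Put $\Pi u=\sum_zu(z)\psi_z$, where $\psi_z=\phi_z/\sum_{z'}\phi_{z'}$. The denominator is at least $1$, so
\begin{equation}\label{pou}
\sum_z|\psi_z(\eta)-\psi_z(\eta')|\le2\sum_z|\phi_z(\eta)-\phi_z(\eta')|.
\end{equation}
Let $\theta\le1/48$ and $h=2\sum_z\omega_{\theta s}\phi_z$. On a ball of radius $s$, this sum has boundedly many nonzero terms. Writing
$$
\Pi u(\eta)-\Pi u(\eta')=\sum_z(u(z)-u(\eta))(\psi_z(\eta)-\psi_z(\eta')),
$$
we get $\omega_{\theta s}\Pi u\le h\,\omega_{s/2}u$. Also $\omega_{s/2}u(\eta)\le2\omega_su(\zeta)$ when $|\eta-\zeta|<s/2$. Averaging in $\zeta$ gives
$$
\|\omega_{\theta s}\Pi u\|^2\le C\Big(\sup_{\zeta\in K}s^{-\alpha}\int_{B(\zeta,s/2)}h^2d\nu\Big)\|\omega_su\|^2.
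$$
We use two choices of the $\phi_z$. If they are $(C/s)$-Lipschitz, then
$$
\|\omega_{\theta s}\Pi u\|_\infty\le C_1\theta\|\omega_su\|_\infty,\qquad\|\omega_{\theta s}\Pi u\|^2\le C_1\|\omega_su\|^2.
$$
If they come from Lemma \ref{onescale}, with $(\theta s,s/16)$ in place of $(s,t)$, then
$$
\|\omega_{\theta s}\Pi u\|_\infty\le C_1\|\omega_su\|_\infty,\qquad\|\omega_{\theta s}\Pi u\|^2\le C_1\theta^{\beta_0}\|\omega_su\|^2.
$$
Fix $\beta'\in(\beta,\beta_0)$. Choose $\theta_1\le1/48$ with $C_1^2\theta_1\le1/2$, and then $\theta_2\le1/48$ with $C_1^2\theta_2^{\beta_0}\le(\theta_1\theta_2)^{\beta'}$.

Start with $s_0=t/4$ and the indicator $u_0$ of $B(\xi,3t/2)$. Let $u_{j+1}=\Pi u_j$ at scale $s_j$. For even $j$ use the first choice and $s_{j+1}=\theta_1s_j$; for odd $j$ use the second and $s_{j+1}=\theta_2s_j$. Then, for even $j$,
$$
\|\omega_{s_j}u_j\|_\infty\le2^{-j/2},\qquad\|\omega_{s_j}u_j\|^2\le Ct^\alpha(s_j/t)^{\beta'}.
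$$
For $l\ge j$, the value $u_l(\eta)$ is a convex combination of values of $u_j$ on $B(\eta,s_j/3)$. Hence $|u_l(\eta)-u_j(\zeta)|\le\omega_{s_j}u_j(\zeta)$ if $|\eta-\zeta|<s_j/2$. So $u_l$ converges uniformly to a function $\psi$ with the stated values, and $\omega_{s_j/2}\psi\le2\omega_{s_j}u_j$. It follows that $\psi$ is continuous and that $\|\omega_s\psi\|^2\le Ct^\alpha(s/t)^{\beta'}$ for $s\le t$. Finally,
$$
\en^{(\sigma)}[\psi]\le Ct^{-\sigma}\|\psi\|^2+C\sum_{k\ge0}(2^{-k}t)^{-\sigma}\|\omega_{2^{-k}t}\psi\|^2\le C_\sigma t^{\alpha-\sigma}.\qedhere
$$
\end{proof}

\section{The critical exponent $\beta_1^*$}

We pass from cutoff functions to regularity by the usual discrete convolution (cf.\ \cite{Ya}).

\begin{proposition}\label{regular}
If $(N_\beta)$ holds, then $\beta<\beta_1^*$ and $(\en^{(\beta)},\dom^{(\beta)})$ is a regular Dirichlet form.
\end{proposition}

\begin{proof}
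For $\sigma<\beta'$, the algebra $\dom^{(\sigma)}\cap C(K)$ contains the constants and separates points, by Proposition \ref{cutoff}. The Stone--Weierstrass theorem gives $\beta_1^*\ge\beta'>\beta$. The form is Markovian, and it is closed by Fatou's lemma. It remains to approximate $u\in\dom^{(\beta)}$ by continuous functions.

Let $Z$ be a $t$-net, and let $\phi_z$ be the cutoff function for $B(z,t)$ from Proposition \ref{cutoff}. With $u_z$ the mean of $u$ on $B(z,t)$, put
$$
v_t=\frac{\sum_zu_z\phi_z}{\sum_z\phi_z},\qquad b_z=t^{-2\alpha}\iint_{B(z,7t)^2}|u(\xi)-u(\eta)|^2d\nu d\nu.
$$
Bounded overlap gives $\sum_zb_z\le Ct^{\beta-\alpha}\en^{(\beta)}[u]$ and
$$
\|v_t-u\|^2\le Ct^\alpha\sum_zb_z\le Ct^\beta\en^{(\beta)}[u].
$$
For $|\xi-\eta|<t$, only points $z\in B(\xi,3t)$ contribute to $v_t(\xi)-v_t(\eta)$. Any three such points satisfy $|u_{z'}-u_{z''}|^2\le Cb_z$. By \eqref{pou},
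$$
|v_t(\xi)-v_t(\eta)|^2\le C\sum_zb_z|\phi_z(\xi)-\phi_z(\eta)|^2.
$$
These pairs therefore contribute at most $Ct^{\alpha-\beta}\sum_zb_z$ to $\en^{(\beta)}[v_t]$. The pairs with $|\xi-\eta|\ge t$ contribute at most $2\en^{(\beta)}[u]+Ct^{-\beta}\|v_t-u\|^2$. Thus $v_t$ is bounded in the Hilbert space $\dom^{(\beta)}$ and tends to $u$ in $L^2$, hence weakly in $\dom^{(\beta)}$. The weak and strong closures of the subspace $\dom^{(\beta)}\cap C(K)$ coincide, so it is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Each of (i) and (iii) implies (ii). By Lemma \ref{neg} and Proposition \ref{regular}, (v) implies (i) and (iii).

(ii)$\Rightarrow$(iv). By approximation and truncation, some $u\in\dom^{(\beta)}$ equals $1$ near $\Phi$ and $0$ near $\Psi$. For large $n$, we have $\hat u=1$ on $\J_n(\Phi)\supset\kappa_n(\Phi)$ and $\hat u=0$ on $\J_n(\Psi)\supset\kappa_n(\Psi)$. Hence $R_n^{(\lambda)}(\Phi,\Psi)\ge1/\en_X[\hat u]$, which is positive by Lemma \ref{trace}(ii).

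(iv)$\Rightarrow$(v). Choose $k_0$ such that the closed $r^{k_0}$-neighborhoods $\Phi',\Psi'$ of $\Phi,\Psi$ in $K$ are disjoint. Let $f$ be the energy minimizer for $R_n^{(\lambda)}(\Phi',\Psi')>0$. Each cell of level $n$ has a point in no other cell of that level. So if the cell is contained in $\Phi'$, its word lies in $\kappa_n(\Phi')$; likewise for $\Psi'$. Consequently $\widehat{F_n}$ is admissible for $\con_k(\Phi,\Psi)$ when $k_0\le k\le n$. By Lemma \ref{trace}(i),
\begin{equation}\label{series}
\sum_{k=k_0}^n\tau^k\con_k(\Phi,\Psi)\le\frac{C}{R_n^{(\lambda)}(\Phi',\Psi')}.
\end{equation}
By (iv) the series converges, which gives (v).

It remains to prove the final assertions. For $\beta<\beta_1^*$, \eqref{series} shows that every pair satisfies $\con_n\le r^{n(\beta-\alpha)}$ for large $n$. If $\beta_1^*<\infty$, then (v) fails at $\beta=\beta_1^*$, so some pair in $\mathcal T$ satisfies $\con_n\ge cr^{n(\beta_1^*-\alpha)}$ for large $n$. This proves \eqref{formula} and the existence of the limit for that pair. If $K$ is totally disconnected, then $(N_\beta)$ holds vacuously for all $\beta$. Otherwise some pair in $\mathcal T$ is joined by a continuum, hence by a path in each $\J_n$. Then $\con_n\ge1/\#\J_n\ge cr^{n\alpha}$, and $\beta_1^*\le2\alpha$.
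\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The set $V_0$ is finite, and $K_\xxx\cap K_\yyy\subset S_\xxx(V_0)\cap S_\yyy(V_0)$ for distinct $\xxx,\yyy\in\J_n$ \cite[Proposition 1.3.5]{Ki1}. Let $G\subset K$ be a continuum, and take $n$ with $2r^n<\diam G$. Suppose that for no $\xxx\in\J_n$ does a component of $G\cap K_\xxx$ contain two points of $S_\xxx(V_0)$. Then each $G\cap K_\xxx$ splits into finitely many disjoint compact pieces, each with at most one point of $S_\xxx(V_0)$. Pieces from different cells can meet only at these marked points. Merging the pieces with the same marked point, we partition $G$ into finitely many compact sets of diameter at most $2r^n$. This contradicts connectedness. So the pairs of distinct points of $V_0$ form a test family.

Next we verify $(N_\alpha)$. Fix distinct $\xi,\eta\in V_0$, and let $U_k$ be the union of the cells of level $k$ containing $\xi$. It is a neighborhood of $\xi$ in $K$, and its relative boundary has at most $C$ points. For any $L$, choose $L$ levels for which $\eta\notin U_k$ and these boundaries are disjoint. A continuum joining $\xi$ and $\eta$ meets all $L$ boundaries. Put $a=1/L$ on their union. At every sufficiently small scale this defines a weight that catches all such continua, and for $\beta=\alpha$ its mass is at most $C/L$. Thus $(N_\alpha)$ holds, and $\beta_1^*>\alpha$ by Proposition \ref{regular}.

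Finally let $\lambda<r^\alpha$. Positivity of the resistances is necessary by (iv). Conversely, if $R^{(\lambda)}(\xi,\eta)>0$, then some continuous $u\in\dom^{(\beta)}$ has $u(\xi)\ne u(\eta)$ \cite[Proposition 2.5 and Corollary 5.2]{KL}. After an affine change and truncation, $u=1$ near $\xi$ and $u=0$ near $\eta$. By Lemma \ref{trace}(ii), $\tau^n\con_n(\xi,\eta)\le\tau^nE_n[\hat u]\to0$, so (v) holds.
\end{proof}

\section{The critical exponents $\beta_2^*$ and $\beta_3^*$}

Let $L_{ij}(u)$ be the mean of $u$ on $K_i$ minus its mean on $K_j$, and put
$$
\overline R_n^{(\lambda)}(i,j)=\max\{L_{ij}(F_n)^2:\en_{X_n}[f]\le1\}.
$$
This is the energy of a unit current that enters $X_n$ through the level-$n$ cells of $K_i$ and leaves through those of $K_j$, in proportion to $\nu$. By Lemma \ref{trace}(i),
\begin{equation}\label{cauchy}
|L_{ij}(F_n)-L_{ij}(F_k)|\le C\lambda^{k/2}\en_{X_n}[f]^{1/2},\qquad k\le n.
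\end{equation}
Hence $\overline R_n^{1/2}\le\overline R_k^{1/2}+C\lambda^{k/2}$, and the limit $\overline R^{(\lambda)}(i,j)=\lim_n\overline R_n^{(\lambda)}(i,j)$ exists.

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $u\in\dom^{(\beta)}$ be nonconstant. By martingale convergence, its means on $K_{\xxx i}$ and $K_{\xxx j}$ differ for some $\xxx,i,j$. Then $v=u\circ S_\xxx\in\dom^{(\beta)}$, and $\overline R^{(\lambda)}(i,j)\ge L_{ij}(v)^2/\en_X[\hat v]>0$.

Conversely, let $\overline R=\overline R^{(\lambda)}(i,j)>0$. Take maximizers that vanish at the root. A subsequence converges pointwise to some $f$ with $\en_X[f]\le1$. By \eqref{cauchy}, $|L_{ij}(F_k)|\ge\overline R^{1/2}-C\lambda^{k/2}$ for all $k$. So the limit $u\in\dom^{(\beta)}$ in Lemma \ref{trace}(iii) has $L_{ij}(u)\ne0$.
\end{proof}

For $\ell\ge1$, let $b_\ell=\sup\{\beta:\dim\dom^{(\beta)}>\ell\}$. Then $b_1=\beta_3^*$, and $b_\ell$ decreases to $\beta_2^*$. Part (ii) of Theorem \ref{C} is thus contained in the following result.

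\begin{theorem}
If $K$ is connected and of finite type, then for every $\ell\ge1$,
$$
\lim_{n\to\infty}\frac{\log\mu_{n,\ell}}{n\log r}=b_\ell.
$$
\end{theorem}

\begin{proof}
Let $\beta<b_\ell$, and fix an $(\ell+1)$-dimensional subspace of $\dom^{(\beta)}$. On it, $E_n[\hat u]\le C\tau^{-n}\|u\|^2$, and $\sum_{\J_n}\hat u^2\ge\frac12r^{-n\alpha}\|u\|^2$ for large $n$. The min-max principle gives $\mu_{n,\ell}\le Cr^{n\beta}$. So the lower limit is at least $b_\ell$. For the upper limit we may assume $b_\ell<\infty$.

\emph{Step 1: a local inequality.} Call $f$ \emph{balanced} if its value at each vertex is the mean of its values at the children. Let $H_j[f]$ be the sum of the squared differences of $f$ over the horizontal edges of level $j$ and the vertical edges between levels $j$ and $j+1$. For a horizontal edge $Y=\{\xxx,\yyy\}$ of level $j$, let $X_Y$ be the connected subgraph formed by $\xxx$, $\yyy$ and their descendants. Let $H_k[f;Y]$ be the part of $H_{j+k}[f]$ within $X_Y$. The graph $X_Y$ is determined by $S_\xxx^{-1}S_\yyy$, so there are finitely many types.

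Let $W^\sigma(Y)$ be the space of balanced $f$ on $X_Y$ with $\sum_kr^{k(\alpha-\sigma)}H_k[f;Y]<\infty$. By Lemma \ref{trace}(iii), the restriction of such an $f$ to either subtree is a copy of $\hat u$ for some $u\in\dom^{(\sigma)}$. Thus $\dim W^\sigma(Y)\le2\ell$ for $\sigma>b_\ell$. These dimensions are monotone in $\sigma$. Hence there are $\beta<\beta'<\beta''$, above $b_\ell$ and as close to it as we wish, with $W^\beta(Y)=W^{\beta''}(Y)$ for all $Y$.

Put $\tau'=r^{\alpha-\beta'}$ and $\theta=\tau/\tau'<1$. Let $D$ bound the degrees of $X$, and let $\epsilon=(1-\theta)/(2D)$. The energies with exponents $\beta$ and $\beta''$ are equivalent on the finite-dimensional space $W^\beta(Y)$, since both vanish only on constants. Therefore
$$
(\tau')^mH_m[f;Y]\le Cr^{m(\beta''-\beta')}\sum_{k\ge0}\tau^kH_k[f;Y],\qquad f\in W^\beta(Y).
$$
Fix $m$ with $Cr^{m(\beta''-\beta')}\le\epsilon/2$. We claim that there is $m'\ge m$ such that, for all $Y$ and all balanced $f$,
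\begin{equation}\label{local}
(\tau')^mH_m[f;Y]\le\epsilon\sum_{k=0}^{m'}\tau^kH_k[f;Y].
\end{equation}
Otherwise, for one type $Y$, there are balanced $f_q$ with $f_q(\xxx)=0$, left side equal to $1$, and $\sum_{k\le q}\tau^kH_k[f_q;Y]\le1/\epsilon$. A pointwise subsequential limit belongs to $W^\beta(Y)$ and contradicts the choice of $m$.

\emph{Step 2: a bound on all levels.} Let $n$ be large, let $g$ be a function on $\J_n$ with step function $u$, and put $a_j=(\tau')^jH_j[\hat u]$. We show that
\begin{equation}\label{apriori}
\max_{j\le n}a_j\le C\big(\|u\|^2+(\tau')^nE_n[g]\big).
\end{equation}
For $j\ge1$, every edge counted in $H_{j+k}$ lies in at least one and at most $D$ of the graphs $X_Y$ with $Y$ of level $j$. Summing \eqref{local} gives $a_{j+m}\le\epsilon D\sum_{k\le m'}\theta^ka_{j+k}$. Hence $a_j\le\frac12\max_{i\le n}a_i$ for $m<j\le n-m'$. For $j\le m$, clearly $a_j\le C\|u\|^2$.

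Now let $n-m'<j\le n$. By finite type, disjoint cells of any level $k$ are at distance at least $cr^k$. Fix $L$ with $\gamma r^L<c$. The two ends of an edge counted in $H_j$ then descend from equal or intersecting cells of level $n-m'-L$. As $K$ is connected, the level-$n$ descendants of these cells form a connected subgraph of bounded size. The values of $\hat u$ at the two ends lie between the minimum and maximum of $g$ on this subgraph. Summing over edges gives $H_j[\hat u]\le CE_n[g]$. The three ranges together prove \eqref{apriori}.

\emph{Step 3: conclusion.} Suppose $\mu_{n,\ell}\le r^{n\beta'}$ for infinitely many $n$. The first $\ell+1$ eigenvectors give step functions that are orthonormal in $L^2(K,\nu)$ and satisfy $(\tau')^nE_n[g]\le1$. By \eqref{apriori}, each has $a_j\le C$ for $j\le n$. Its squared distance to its conditional expectation on level $j$ is therefore at most $\sum_{j\le i<n}r^{i\alpha}H_i\le Cr^{j\beta'}$. So these functions are precompact in $L^2$. Along a subsequence they converge to $\ell+1$ orthonormal functions with $\sum_j\tau^jH_j\le C\sum_j\theta^j<\infty$. By Lemma \ref{trace}(iii) the limits lie in $\dom^{(\beta)}$, contrary to $\beta>b_\ell$. Hence the upper limit is at most $\beta'$, which can be taken arbitrarily close to $b_\ell$.
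\end{proof}

\section{Examples and products}

Our examples are tiles with shifted columns, in the spirit of Kenyon \cite{Ke}. The shift is chosen so that two halves of the tile touch along a set whose size we can prescribe at each scale.

\begin{proof}[Proof of Theorem \ref{D}]
Let $p=(1,1)$, $q=(1,-1)$ and $Q=[0,1]^2$. Given digits $v_i\in\{0,1\}$, put $v=\sum_{i\ge2}v_i10^{-i}$ and $T=\frac{45}4(p-vq)$. For $e=(e_1,e_2)\in\{0,\dots,9\}^2$, let
$$
h(e)=T\ \text{ if }e_1\ge5,\qquad h(0,0)=q,\qquad h(e)=0\ \text{ otherwise}.
$$
On $\R^2\times\R^2$ consider the $10^4$ maps
$$
S_{e,e'}(x,y)=\tfrac1{10}\big(x+e,\ y+e'+h(e)\big),\qquad e,e'\in\{0,\dots,9\}^2.
$$
We do not normalize the diameter here. The attractor $K$ is the union of the squares $\{x\}\times(\varphi(x)+Q)$ over all expansions $x=\sum_{i\ge1}10^{-i}e^{(i)}$, where $\varphi(x)=\sum_{i\ge1}10^{-i}h(e^{(i)})$. It has Lebesgue measure $1$ and similarity dimension $4$. Positive measure in the similarity dimension implies the OSC \cite{Sc}, and $\nu$ is Lebesgue measure on $K$.

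Let $A$ and $B$ be the parts of $K$ with $e_1^{(1)}\le4$ and $e_1^{(1)}\ge5$. Since $|T|_\infty<12$, we have $|\varphi|_\infty<1/4$ on $A$ and $|\varphi-T/10|_\infty<1/4$ on $B$. So $A$ contains the box $[0,\frac12]\times[0,1]\times[\frac14,\frac34]^2$, and each of its squares meets this box. Thus $A$ is connected. If $x$ has a unique expansion, then $\varphi$ is continuous at $x$; so for almost every $x$ the open square over $x$ lies in the interior of $A$. Hence one component of the interior has full measure in $A$. The same holds for $B$.

A function on a connected open subset of $\R^4$ with $\iint|u(\xi)-u(\eta)|^2|\xi-\eta|^{-6}d\xi d\eta<\infty$ is constant \cite{Br}. Therefore $\dom^{(\beta)}\subset\operatorname{span}\{1,\chi_A\}$ for $\beta\ge2$, and $\beta_1^*=\beta_2^*=2$.

We now examine the interface $x_1=1/2$. The expansions $0.499\ldots$ and $0.500\ldots$ give $\varphi^-=T/90$ and
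$$
\varphi^+(x_2)=\varphi^-+p+(g(x_2)-v)q,\qquad g(x_2)=\sum_{i\ge2}10^{-i}\mathbf 1_{\{e_2^{(i)}=0\}}.
$$
The squares $\varphi^-+Q$ and $\varphi^+(x_2)+Q$ are at distance $|g(x_2)-v|$. As $g$ takes the value $v$, the sets $A$ and $B$ meet, and $K$ is connected. Let $\pi(s)$ be the measure of $\{x_2:|g(x_2)-v|\le s\}$. We have $|g-v|\le10^{-n}/2$ exactly when the digits of $g$ and $v$ agree up to place $n$. So
$$
\pi_n:=\pi(10^{-n}/2)=\prod_{i=2}^n\Big(\frac1{10}\Big)^{v_i}\Big(\frac9{10}\Big)^{1-v_i},
$$
and in particular $\pi(2s)\asymp\pi(s)$. We claim that, for small $s$,
\begin{equation}\label{contact}
(\nu\times\nu)\{(\xi,\eta)\in A\times B:|\xi-\eta|\le s\}\asymp s^7\pi(s).
\end{equation}
Write $\xi=(x,y)$ and $\eta=(x',y')$. If $x_1$ and $x_1'$ are within $s$ of $1/2$, comparison of digits gives $|\varphi(x)-\varphi^-|\le Cs$ and $|\varphi(x')-\varphi^+(x_2')|\le Cs$. So $|\xi-\eta|\le s$ forces $y'$ to be within $Cs$ of both $\varphi^-+Q$ and $\varphi^+(x_2')+Q$. This implies $|g(x_2')-v|\le Cs$ and $|y'-\varphi^--p|\le Cs$. Such $\eta$ form a set of measure at most $Cs^3\pi(s)$, and the upper bound follows. For the lower bound, take $0<x_1'-\frac12<s$, $|g(x_2')-v|\le s$ and $y'\in\varphi(x')+[0,s]^2$. Take also $0<\frac12-x_1<s$, $|x_2-x_2'|\le s$ and $y\in\varphi(x)+[1-s,1]^2$. These pairs have measure at least $s^7\pi(s)$ and satisfy $|\xi-\eta|\le Cs$. This proves \eqref{contact}.

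By \eqref{scales} and \eqref{contact},
$$
\chi_A\in\dom^{(\beta)}\iff\sum_n10^{n(\beta-3)}\pi_n<\infty.
$$
By \eqref{jensen}, $E_n[\widehat{\chi_A}]\le C10^n\pi_n$. Testing with $\widehat{\chi_A}-\frac12$ gives $\mu_{n,1}\le C10^{-3n}\pi_n$. It remains to choose the digits.

(i) Take $v_{n+1}=1$ if $\pi_n>10^{-n/2}n^{-2}$, and $v_{n+1}=0$ otherwise. Since $\frac1{10}<10^{-1/2}<\frac9{10}$, this gives $\pi_n\asymp10^{-n/2}n^{-2}$. The series converges exactly when $\beta\le7/2$.

(ii) Alternate blocks of ones and zeros so that $-\frac1n\log_{10}\pi_n$ has upper limit $1$ and lower limit $1/2$. Then $\beta_3^*=7/2$ by the root test, while $\limsup_n\log\mu_{n,1}/(n\log r)\ge4$.

(iii) Take $v_i=1$ for all $i$. Then $\pi_n=10^{1-n}$ and $\beta_3^*=4$.
\end{proof}

The next statement was conjectured in \cite[Section 6]{KL}. It follows from the familiar slicing property of Besov norms, and needs no self-similarity.

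\begin{proposition}
Let $K_i$ be compact sets with $\alpha_i$-Ahlfors regular measures $\nu_i$, $i=1,2$. Give $K_1\times K_2$ the product measure and $\alpha=\alpha_1+\alpha_2$. Then
$$
\beta_1^*(K_1\times K_2)=\min_i\beta_1^*(K_i),\qquad\beta_3^*(K_1\times K_2)=\max_i\beta_3^*(K_i).
$$
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{slice}
\en^{(\beta)}[u]\asymp\int\en^{(\beta)}_{K_1}[u(\cdot,y)]\,d\nu_2(y)+\int\en^{(\beta)}_{K_2}[u(x,\cdot)]\,d\nu_1(x).
\end{equation}
For the upper bound, insert $u(x',y)$ between $u(x,y)$ and $u(x',y')$. Then use
$$
\int(|x-x'|+|y-y'|)^{-\alpha-\beta}d\nu_2(y')\le C|x-x'|^{-\alpha_1-\beta}
$$
and its counterpart in $x$. For the lower bound, insert $u(\zeta)$ between $u(x,y)$ and $u(x',y)$, and average over $\zeta$ in the ball of radius $|x-x'|$ about $(x,y)$. Then $\zeta$ is within $2|x-x'|$ of both points. Integrate out the free variable using $\int_{|x-x'|\ge s}|x-x'|^{-\alpha_1-\alpha-\beta}d\nu_1(x')\le Cs^{-\alpha-\beta}$. The second term of \eqref{slice} is symmetric.

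By \eqref{slice}, almost all slices of a function of finite energy have finite energy. Also, a product $u_1(x)u_2(y)$ has finite energy if both factors do. A nonconstant function has nonconstant slices on a set of positive measure in one of the two directions, which gives the formula for $\beta_3^*$. Density in $C(K_1\times K_2)$ passes to each factor by slicing approximations to functions of one variable. The converse holds because the products span a dense subspace of $C(K_1\times K_2)$.
\end{proof}

\section{Remarks and open problems}

For every $\beta<\beta_1^*$, Proposition \ref{cutoff} gives the capacity upper bound $Ct^{\alpha-\beta}$ for all balls of radius $t\le1$. So on self-similar sets, regularity of the form already implies this bound. It is the condition that, together with bounds on the jump kernel, characterizes stable-like heat kernel estimates in Murugan's work \cite{Mu}.

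The tile in Theorem \ref{D}(i) has $\beta_3^*<\alpha$ and relies on a non-periodic shift. We do not know whether $\dom^{(\beta_3^*)}$ must be trivial when $\alpha<\beta_3^*<\infty$, or when $K$ is connected and of finite type.

Theorems \ref{A} and \ref{C} express the exponents through finite graphs, but give no rate of convergence. We have not decided whether the exponents can be computed to any prescribed accuracy from integer data. Nor do our results produce a local Dirichlet form at the critical exponent. The examples of \cite{GuL} show that $\Lambda^{\alpha,\beta_1^*/2}_{2,\infty}$ cannot always serve as its domain.

\end{document}
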